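# On affine lines on Pell surfaces of odd degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the polynomial solutions of $x(t)^2-g(u(t))y(t)^2=1$ when $g$ is square free of odd degree at least $3$, a case left open by Kollár. We determine them whenever $g$ cannot be defined over $\overline{\mathbb Q}$: apart from the obvious solutions there are only double sections. An example shows that the condition on $g$ is needed. We also show that for almost all integer polynomials of odd degree at least $5$ there are only the obvious solutions.

---

Abel [Ab26] showed how the equation $x^2-g(u)y^2=1$, with $x$ and $y$ polynomials in $u$, is governed by the continued fraction of $\sqrt g$. Kollár [Ko20] regards the equation as defining a surface $S_g$ and asks for all maps $\mathbb A^1\to S_g$. When $g$ has even degree he proves, extending a result of Hazama [Ha97], that every such curve is vertical or a section over the $u$-line, so that nothing is added to Abel's solutions. He leaves the odd degrees open. There are then no non-trivial sections, but Zannier observed (cf. [Ko20, Ex. 9]) that a cubic $g$ always admits infinitely many double sections.

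We shall show that Zannier's construction accounts for everything that is not rigid. If $S_g$ contains a non-obvious affine line which is not a double section, then $g$ has algebraic coefficients after an affine change of variable (Theorem 5.1). This answers Kollár's question for all square free complex $g$ of odd degree at least $3$ outside a countable set of equivalence classes. There really are exceptions (Example 2.3), and we do not classify them. We do prove that for odd degree at least $5$, almost all $g\in\mathbb Z[u]$ admit only the obvious lines (Theorem 6.3). The nearest projective analogue is Ulmer's theorem [Ul17] on rational curves on very general elliptic surfaces.

The difficulty is that the degrees of $x$ and $u$ are not bounded beforehand. We attach to a solution a single coefficient $b$, which is non-zero unless the solution is a double section. An infinitesimal calculation gives a dichotomy for solutions that vary in a family. We then show that in either case $b$ has no poles and vanishes wherever $g$ has a pole. The last section is an arithmetic counterpart and does not use the infinitesimal calculation. Playing local capacities against the product formula is a classical device, familiar from the rationality criterion of Pólya and Bertrandias.

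**Conventions.** The polynomial $g$ is monic, square free and of odd degree $d\ge3$, over an algebraically closed field of characteristic zero. Polynomials of the form $c\,g(\alpha u+\beta)$, $c\alpha\neq0$, are *equivalent* to $g$. A *line* is a triple $(x,y,u)$ of polynomials in $t$ with
$$x^2-g(u)y^2=1,\qquad y\ne0,\qquad u\text{ non-constant}.$$
Thus the image may be singular, and the *obvious* solutions, those with $y=0$ or $u$ constant, are excluded. We put $N=\deg x$ and $m=\deg u$. Comparing degrees shows that $m$ is even, $m=2\ell$. The letter $u$ also denotes the coordinate on the target of the map $u$. Zeros are counted with multiplicity unless they are said to be distinct.

## 1. Preliminaries

Let $\mathbb K$ be a complete algebraically closed non-archimedean field with value group $c^{\mathbb Q}$, $c>1$. We refer to [FP04, Ch. 2] for function theory over $\mathbb K$.

A *disc* is a closed disc with radius in the value group, and its *classes* are its maximal open subdiscs. The supremum norm $\|p\|_D$ of polynomials on a disc $D$ is multiplicative. After identifying $D$ with the unit disc and scaling $p$ to have norm $1$, we get a *reduction* $\bar p$. Its order of vanishing at a class is the number of zeros of $p$ in that class. The inverse image of a disc under a non-constant polynomial is a finite disjoint union of discs, its *components*, each of which maps onto the given disc.

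**Lemma 1.1.** *Let $u$ be monic of degree $m$, let $p$ have degree $N$ and leading coefficient $\lambda$, and let $D$ have radius $r$. If $|p|\le1$ on $u^{-1}(D)$, then $|\lambda|^mr^N\le1$.*

*Proof.* The product $\prod_{u(t)=v}p(t)$ is a polynomial in $v$ of degree $N$ with leading coefficient $\pm\lambda^m$, and it is bounded by $1$ on $D$. ∎

Let $Z$ be analytic outside finitely many disjoint discs $\Delta_j$, with centres $c_j$ and radii $r_j$, and with at most a pole at infinity. Its *boundary norm* $M_j$ at $\Delta_j$ is the limit of its norms on circles shrinking to $\Delta_j$. By the Mittag-Leffler decomposition, $Z$ is the sum of a polynomial and
$$Z^-=\sum_j\sum_{n\ge1}a_{jn}(t-c_j)^{-n},\qquad |a_{jn}|\le M_jr_j^n .$$
Writing $[Z]$ for the coefficient of $t^{-1}$ at infinity, we get
$$|Z^-(t)|\le\max_j\frac{M_jr_j}{|t-c_j|},\qquad |[Z]|\le\max_jM_jr_j. \tag{1}$$

**Lemma 1.2.** *Suppose that the $\Delta_j$ are some of the components of $\{|P|\le\varrho^n\}$, where $P$ is monic of degree $n$, and that all $M_j\le M$. If $Z^-$ has leading term $\beta t^{-i}$ at infinity, then $|\beta|\le M\varrho^i$. The inequality is strict unless the $\Delta_j$ are all the components.*

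*Proof.* The function $\prod_{P(t)=v}Z^-(t)$ is analytic for $|v|>\varrho^n$, is bounded by $M^n$, and has leading term $\pm\beta^nv^{-i}$. Let $|v|$ tend to $\varrho^n$. If there is a further component, then one of the points $t$ stays close to it, and by (1) the corresponding factor is bounded by a constant smaller than $M$. ∎

## 2. Double sections

Given a line, we may write
$$u=A^2+B,\qquad \deg B<\ell,$$
and $B$ is uniquely determined. We call the line a *double section* if $B$ is a constant $c$.

To justify the name we use [Ko20, Thm. 2]: for a polynomial $G$ of even degree, every possibly singular affine line on $S_G$ is vertical or a section. Applied to $G(v)=g(v^2+c)$, this shows that $x$ and $y$ are polynomials in $A$. The same curve is therefore parametrised by a line with $u=t^2+c$.

When $u$ is monic and $B$ is not constant, we denote the leading coefficient of $B$ by $b$. For every constant $a$ we then have, with $A$ monic,
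$$\sqrt{u-a}=A+\tfrac b2\,t^{-i}+\cdots,\qquad 0<i=\ell-\deg B<\ell. \tag{2}$$

By the *number of moduli* of $g$ we mean the least transcendence degree of a field over which an equivalent polynomial is defined. It is at most $d-2$, with equality for very general complex $g$. The construction in the next proposition is Zannier's, and the second part is the dimension count for Abel's curves (cf. [Ek04]).

**Proposition 2.1.** *i) There is a line with $u=t^2+c$ precisely when*
$$x_1^2-(u-c)g(u)y_1^2=1 \tag{3}$$
*has a solution in polynomials in $u$ with $y_1\neq0$. Each such solution gives the line $(x_1(t^2+c),\,t\,y_1(t^2+c),\,t^2+c)$. Conversely, if $(x,y,t^2+c)$ is a line, then its square $(2x^2-1,\,2xy,\,t^2+c)$ is of this form.*

*ii) If there is a double section, then $g$ has at most $(d-1)/2$ moduli.*

*Proof.* That (3) gives a line is clear. A solution $(x,y)$ of a polynomial Pell equation is determined up to signs by $\deg x$. Indeed, for two solutions of the same degree and suitable signs, the quotient of the corresponding units is finite and non-zero at infinity, and so equals $\pm1$.

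As $g(t^2+c)$ is even, it follows that $x(-t)=\pm x(t)$ and $y(-t)=\pm y(t)$. The parities are opposite because $\deg x-\deg y=d$. Hence $2x^2-1$ is even and $2xy$ is odd, which gives i).

Differentiating (3) shows that $y_1$ divides $x_1'$, with quotient of degree $(d-1)/2$. Thus $x_1$ has at most $(d-1)/2$ critical values other than $\pm1$. By the finiteness of the Lyashko–Looijenga map, a polynomial becomes algebraic over its critical values after an affine change of variable. As $g$ divides $x_1^2-1$, we get ii). ∎

**Remark 2.2.** When $d=3$, equation (3) is solvable for infinitely many $c$ ([Ko20, Ex. 9]).

**Example 2.3.** Not all lines are double sections. Put $T_0=(-3+\sqrt3)/4$, $T_1=(-3-\sqrt3)/4$, $s=-(3+2\sqrt3)/64$ and $P=(T-T_0)(T-T_1)^2$. Expanding gives
$$T(T+1)^3-s=(T-T_0)\bigl(P-\tfrac18\bigr),$$
and hence
$$(16P-1)^2-\bigl(T(T+1)^3-s\bigr)\bigl(16(T-T_1)\bigr)^2=1 .$$
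Substituting $T=t^3$ gives a line for $g=u^3-s$ with $u=t^4+t$. Here $B=t$.

## 3. An infinitesimal calculation

For any line, $y$ divides $x'$. We put $\rho=x'/y$, a polynomial of degree $md/2-1$. With $w^2=g(u)$ and $f=x+yw$ we have $d\log f=\rho\,dt/w$. We say that the line satisfies the *trace condition* if
$$\sum_{u(\tau)=v}\frac{p(\tau)\rho(\tau)}{u'(\tau)}=0\qquad\text{whenever }\deg p<\ell, \tag{4}$$
identically in $v$. The following dichotomy is in the spirit of the Castelnuovo–de Franchis lemma.

**Proposition 3.1.** *Let $F$ be an algebraically closed field with a derivation $\delta$, and let $k$ be its field of constants. Let $(x,y,u)$ be a line over $F$ with $x$ and $u$ monic. Then either the trace condition holds, or there is a polynomial $\Phi\in k[X,Y]$, monic in $Y$, such that $u(t_1)=u(t_2)$ implies $\Phi(x(t_1),x(t_2))=0$.*

*Proof.* A dot will denote $\delta$ applied to coefficients. Applying it to the equation shows that $\sigma=\dot x/y$ is a polynomial. Put $q=u'\sigma-\dot u\rho$. Since $x$ and $u$ are monic, $\deg q\le md/2+m-2$. The two derivatives of the equation give, modulo $g(u)$,
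$$2x\rho\equiv g'(u)u'y,\qquad 2xq\equiv\dot g(u)u'y .$$
Now $x$ is invertible modulo $g(u)$, and $g'$ is invertible modulo $g$. Hence $q\equiv\xi(u)\rho$ modulo $g(u)$ for some polynomial $\xi$.

Regard $F[t]$ as a free $F[u]$-module with basis $1,t,\dots,t^{m-1}$. In its exterior square we then have
$$\rho\wedge q=g(u)\,\omega,\qquad\omega=\sum_{i<j}c_{ij}(u)\,t^i\wedge t^j .$$
If $c_{ij}\neq0$, then
$$md+m\deg c_{ij}+i+j\le\deg\rho+\deg q\le md+m-3 .$$
So the $c_{ij}$ are constants, and they vanish unless $i+j\le m-3$.

Suppose that $\omega\ne0$. It is decomposable over $F(u)$ and hence over $F$. Write $\omega=p_1\wedge p_2$, where $p_1,p_2\in F[t]$ have distinct degrees less than $m$. Then $\deg p_1+\deg p_2\le m-3$ and $\rho\in F[u]p_1+F[u]p_2$. As $d$ is odd, $\deg\rho\equiv\ell-1$ modulo $m$. So one $p_i$ has degree $\ell-1$ and the other has smaller degree. Now (4) follows from Euler's formula, by which $\sum h(\tau)/u'(\tau)=0$ when $\deg h\le m-2$.

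Suppose that $\omega=0$, so that $q=R(u)\rho$ for a rational function $R$. The derivation
$$\partial p=\dot p-\frac{\dot u+R(u)}{u'}\,p'$$
of $F(t)$ extends $\delta$, preserves $F(u)$, and kills $x$. Its extension to the Galois closure of $F(t)/F(u)$ commutes with the Galois group. It therefore kills $x(\tau)$ for every conjugate $\tau$ of $t$.

Now $x(\tau)$ is integral over $F[t]$, and hence over $F[x(t)]$. Applying $\partial$ to its minimal equation over $F(x(t))$ gives an equation of lower degree, which must be trivial. So the minimal equation has coefficients in $k[x(t)]$. We take for $\Phi$ the product of these equations over all $\tau$. ∎

## 4. Local calculations

In this section $(x,y,u)$ is a line over $\mathbb K$, and we put
$$\mathcal K=\{t:|2x(t)|\le1\}.$$
This set contains all zeros of $g\circ u$. A class of a disc in the $u$-line is *odd* if it contains an odd number of roots of $g$. The second part of the next lemma is the usual Mason–Stothers count.

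**Lemma 4.1.** *Let $\Delta$ be a disc in the $t$-line.*

*i) If the residue characteristic is not $2$ and $\Delta\not\subset\mathcal K$, then the reduction $\bar g\circ\bar u$ is a square, and $u(\Delta)$ has at most one odd class.*

*ii) If the residue characteristic is $0$, $\Delta$ is a component of $\mathcal K$, and $u(\Delta)$ has exactly one odd class, then that class contains only one root of $g$.*

*Proof.* In i) the equation reduces, up to a constant, to $\bar x^2=\bar g(\bar u)\bar y^2$. For each root $\bar a$ of $\bar g$ of odd multiplicity, $\bar u-\bar a$ is then a square. Two non-constant squares cannot differ by a non-zero constant.

In ii) it reduces to $\bar x^2-1=\bar g(\bar u)\bar y^2$, with $n=\deg\bar x>0$. The left side has at least $n+1$ distinct zeros, since $\deg\bar x'=n-1$. If the odd class contained at least three roots, $\bar g$ would have fewer than $\frac12\deg\bar g$ distinct zeros. The right side would then have fewer than $n$. ∎

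*For the rest of this section the residue characteristic is $0$, and $x$ and $u$ are monic.*

Start with the smallest disc containing all roots of $g$. If it has exactly one odd class and that class contains at least three roots, pass to the smallest disc containing those roots, and repeat. We end with a disc $D$, of radius $R$ say, for which one of the following holds:

- $D$ has at least three odd classes;
- $D$ has exactly one odd class, and that class contains a single root.

Let $a$ be a root in an odd class of $D$. Note that every disc strictly containing $D$ has exactly one odd class, and that this class contains at least three roots.

**Lemma 4.2.** *Every component of $\mathcal K$ that meets $u^{-1}(a)$ is mapped into $D$, and the degree of $u$ on it is even. The degree of $u$ on every component of $u^{-1}(D)$ is even.*

*Proof.* Let $\Delta$ be such a component of $\mathcal K$. Its image contains $a$ and, by Lemma 4.1 ii), does not strictly contain $D$. So $u(\Delta)\subset D$.

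If $D$ has several odd classes, then $u^{-1}(D)\subset\mathcal K$ by Lemma 4.1 i), and so $u(\Delta)=D$. Otherwise $u(\Delta)$ is $D$ or contains no root but $a$. In all cases it contains an odd number of roots. As $x^2-1$, and hence $g\circ u$, has an even number of zeros in $\Delta$, the degree is even.

A component of $u^{-1}(D)$ that lies in $\mathcal K$ is, by what has been shown, a component of $\mathcal K$. On the other components $\bar g\circ\bar u$ is a square while $\deg\bar g$ is odd. ∎

*In the next two lemmas we assume that $R>1$ and that the trace condition holds.* We first fix notation.

Let $\Delta_j$ be the components of $u^{-1}(D)$, with centres $c_j$, radii $r_j$ and degrees $2\ell_j$. By Lemma 1.1 they do not all lie in $\mathcal K$. Hence the class of $a$ is the only odd class of $D$, and it contains no other root. Choose a root $e\neq a$ in $D$, let $E$ be its class, and choose $\alpha$ with $\alpha^2=e-a$. Thus $|\alpha|^2=R$.

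Put $A_0=\prod_j(t-c_j)^{\ell_j}$. For $\tau\in\Delta_i$ and $i\ne j$, the quotient $(t-\tau)/(t-c_i)$ reduces to $1$ on $\Delta_j$. Therefore $(u-a)/\alpha^2$ and $(A_0/\alpha)^2$ have norm $1$ on $\Delta_j$, and their reductions have the same leading term.

When $\Delta_j\not\subset\mathcal K$, the reduction of $(u-a)/\alpha^2$ is a square $Z_j^2$. We choose $Z_j$ to have the same leading term as the reduction of $A_0/\alpha$. On the zeros of $u-e$ in $\Delta_j$ it takes each of the values $\pm1$ exactly $\ell_j$ times.

Finally we put
$$\operatorname{osc}(p)=\max_jr_j\|p'\|_{\Delta_j}.$$
This bounds the variation of $p$ on each $\Delta_j$.

**Lemma 4.3.** *There are rational numbers $k_j$, non-zero precisely when $\Delta_j\not\subset\mathcal K$, such that for $\deg p<\ell$*
$$\Bigl|\sum_{j:\,k_j\neq0}k_j\sum_{\tau\in\Delta_j,\ u(\tau)=e}Z_j(\tau)\,p(\tau)\Bigr|\le\frac{\operatorname{osc}(p)}R. \tag{5}$$

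*Proof.* The inverse image of $E$ is a disjoint union of open discs $E_i$. Each is a class of some $\Delta_j$ and is finite over $E$. We work in the rings $\mathcal O(E_i)[w]$, where $w^2=g(u)$, and write $h^*$ for the conjugate of $h$ under $w\mapsto-w$. Thus $ff^*=1$.

As $E$ contains an even number of roots, $g$ has an analytic square root $w_0$ near the boundary of $E$. For a unit $h$, let $\beta(h)$ be the limit of $\log|h|$ at the boundary, with $w=w_0$. For $E_i\subset\Delta_j$ we have
$$\beta(f|_{E_i})=\varepsilon_i\log\max(1,\|x\|_{\Delta_j}),\qquad\varepsilon_i=\pm1 .$$

When $\Delta_j\not\subset\mathcal K$, the sign $\varepsilon_i$ is the reduction of $x/(yw_0)$ near the boundary of $E_i$. Choose a polynomial $s$ such that $g$ and $(u-a)s(u)^2$ have the same reduction on $D$. Then $w_0/s(u)$ has constant reduction near the boundary of $E$, while the reduction of $x/(y\,s(u))$ on $\Delta_j$ is a constant multiple of $Z_j$. Hence $\varepsilon_i=\pm Z_j(E_i)$, with a sign depending only on $j$.

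Choose one $E_i$ with $\beta(f|_{E_i})\ne0$, and let $\theta\in\mathcal O(E)[w]$ be the norm of $f$ from it. Then $\theta\theta^*=1$ and $\beta(\theta)\neq0$. The numbers $\kappa_i=\beta(f|_{E_i})/\beta(\theta)$ are rational. By the previous paragraph they have the form $k_jZ_j(E_i)$ with $k_j\neq0$ when $\Delta_j\not\subset\mathcal K$, and they vanish otherwise.

Let $n$ be a positive integer such that all $n\kappa_i$ are integers, and consider $h=(f^n\theta^{-n\kappa_i})^2$ on $E_i$. As $\beta(h)=0$, the function $h+h^*\in\mathcal O(E_i)$ is bounded by $1$. It equals $2$ at a zero of $g\circ u$, so $|h+h^*-2|<1$ throughout the open disc $E_i$. Since $(h-1)^2=h(h+h^*-2)$, the logarithm of $h$ is defined, and it changes sign under conjugation. We get
$$d\log f=\kappa_i\,d\log\theta+d(w\chi_i),\qquad\chi_i\in\mathcal O(E_i), \tag{6}$$
with $|w\chi_i|\le1$. If $W$ is the supremum of $|w|$ over $E$, then passing to the boundary gives $|\chi_i|\le1/W$.

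Let $D_0$ be the largest disc around $e$ on which $|\theta+\theta^*|\le1$, and let $r<R$ be its radius. Over $D_0$ we have $|\theta|=|h|=1$ and hence $|f|=1$. So $u^{-1}(D_0)\subset\mathcal K$, and $r\le1$ by Lemma 1.1.

On a thin annulus just outside $D_0$ we have $|\theta+\theta^*|=(|u-e|/r)^\nu$ for an integer $\nu>0$. There $w$ has an analytic branch for which $|\theta|=|\theta+\theta^*|$. For that branch $d\log\theta$ has residue $\nu$ and equals $du/(u-e)$ times a function bounded by $1$.

Let $\operatorname{Tr}_i$ be the trace from $E_i$ to $E$. The trace condition says that $\sum_i\operatorname{Tr}_i(p\,d\log f)=0$. We insert (6) and take the residue along a circle $|u-e|=r'$ in the annulus. There are two kinds of terms.

First, $\operatorname{Tr}_i(p)-\operatorname{Tr}_i(p)(e)$ vanishes at $e$ and is bounded by $\operatorname{osc}(p)$ on $E$. So the residue of $\operatorname{Tr}_i(p)\,d\log\theta$ differs from $\nu\operatorname{Tr}_i(p)(e)$ by at most $\operatorname{osc}(p)\,r'/R$.

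Second, $\chi_i\,dp$ has a primitive $\psi_i$ on $E_i$ bounded by $\operatorname{osc}(p)/W$. Integration by parts gives
$$\operatorname{Res}\operatorname{Tr}_i\bigl(p\,d(w\chi_i)\bigr)=-\operatorname{Res}\,w\,d\operatorname{Tr}_i(\psi_i),$$
and this is also at most $\operatorname{osc}(p)\,r'/R$ in absolute value.

Non-zero rational numbers have absolute value $1$, so letting $r'$ tend to $r$ gives (5). ∎

The estimate (5) is an approximate equality of power sums. We use it to show that $u$ is close to a square plus a constant.

**Lemma 4.4.** *If $B$ is not constant, then $|b|<1$.*

*Proof.* We first show that the $k_j$ are all equal. For $j\ne j'$ apply (5) to a polynomial $p$ with
$$p'=\frac{(c_j-c_{j'})A_0}{\alpha\,(t-c_j)(t-c_{j'})}.$$
Then $r_i\|p'\|_{\Delta_i}$ equals $1$ for $i=j,j'$ and is smaller for all other $i$. As the signs in each inner sum of (5) add up to zero, only $j$ and $j'$ contribute to the reduction of the whole sum.

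Suppose $k_j\neq0$. On $\Delta_j$ the form $dp$ has the same reduction as $(A_0/\alpha)\,dt/(t-c_j)$. So $p-p(c_j)$ reduces to $Z_j/\ell_j$ plus a polynomial of degree less than $\ell_j$. Such a polynomial has the same sum over the zeros of $Z_j-1$ as over those of $Z_j+1$. The contribution of $j$ is therefore $2k_j$, which is also true when $k_j=0$. In the same way $j'$ contributes $-2k_{j'}$. As $R>1$, we get $k_j=k_{j'}$.

In particular all $k_j$ are non-zero. Write $u-e=A_+A_-$, where $A_\pm$ is the monic polynomial whose zeros are those with $Z_j(\tau)=\pm1$. Both have degree $\ell$, and comparison with $A_0$ shows that $A_\pm/\alpha$ reduces to $Z_j\mp1$ on $\Delta_j$. The estimate (5) becomes
$$\Bigl|\sum_{A_+(\tau)=0}p(\tau)-\sum_{A_-(\tau)=0}p(\tau)\Bigr|\le\frac{\operatorname{osc}(p)}R\qquad(\deg p<\ell). \tag{7}$$

Fix a zero $\tau_0$ of $A_+$ and put
$$c=A_-(\tau_0),\qquad A_1=A_--c,\qquad G=A_+-A_1 .$$
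We may replace $A_-$ by $A_1$ in (7), since this does not change the power sums of order less than $\ell$. We have $\deg G<\ell$ and $G(\tau_0)=0$. As $c/\alpha$ reduces to $2$, the polynomial $A_1/\alpha$ reduces to $Z_j-1$ on each $\Delta_j$. Hence all zeros of $A_1$ lie in the $\Delta_j$, and
$$\max_j\|G\|_{\Delta_j}=\eta|\alpha|\quad\text{with }\eta<1 .$$
By (1), $|G/A_1|\le\eta$ outside the $\Delta_j$.

For $z\in\bigcup\Delta_j$ choose $p$ with
$$p'=\frac{A_1(t)-A_1(z)}{t-z}-\frac{A_1(t)-A_1(\tau_0)}{t-\tau_0}.$$
Then $\deg p<\ell$, $\operatorname{osc}(p)\le|\alpha|$, and $[p'G/A_1]=G(z)$. On the other hand, integration by parts and (7) give
$$\bigl|[p'\log(1+G/A_1)]\bigr|=\bigl|[p\,(A_+'/A_+-A_1'/A_1)]\bigr|\le|\alpha|/R .$$
By (1), the coefficients $[p'G/A_1]$ and $[p'\log(1+G/A_1)]$ differ by at most $\eta^2|\alpha|$. Varying $z$, we obtain $\eta\le\max(1/R,\eta^2)$, and so $\eta\le1/R$.

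Finally put $A_2=A_1+c/2$ and $a'=e-c^2/4$. Then
$$u-a'=A_2^2+GA_- .$$
All zeros of $A_2$ lie in the $\Delta_j$, and on each of these discs $\|A_2^2\|=R$ and $\|GA_-\|\le1$. Also $GA_-/A_2^2$ vanishes at infinity. So $\sqrt{u-a'}-A_2$ is analytic outside the $\Delta_j$, with boundary norms at most $R^{-1/2}$. Lemma 1.2 with $P=u-a$, together with (2), gives $|b|\le R^{-1/2}R^{i/m}<1$. ∎

We now drop the assumptions made for the last two lemmas.

**Proposition 4.5.** *Suppose that $B$ is not constant, and that either the trace condition holds or $\mathcal K$ is a union of fibres of $u$. Then $|b|\le1$. If equality holds, any two roots of $g$ are at distance at most $1$.*

*Proof.* Consider the components of $\mathcal K$ that meet $u^{-1}(a)$. Their images have radius at most $1$ if $R\le1$, by Lemma 4.2. The same is true if $\mathcal K$ is a union of fibres, by Lemma 1.1. The remaining case is Lemma 4.4, so we may assume this bound.

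These components contain all zeros of $u-a$, an even number in each. Hence $\sqrt{u-a}$ is analytic outside them, with boundary norms at most $1$. Lemma 1.2 with $P=x$ gives $|b|\le1$. If equality holds, then these components exhaust $\mathcal K$. All roots of $g$ lie in $u(\mathcal K)$, and so they are within distance $1$ of $a$. ∎

## 5. Rigidity

**Theorem 5.1.** *Let $g\in\mathbb C[u]$ be square free of odd degree $d\ge3$, and assume that $g$ is not equivalent to a polynomial with algebraic coefficients. Then every line on $S_g$ is a double section.*

*Proof.* Suppose that there is a line with $B$ non-constant. Scaling $t$, $u$ and $y$ and translating $u$, we may assume that $x$, $u$ and $g$ are monic and that the roots of $g$ add up to zero.

Some coefficient $s$ of $g$ is transcendental. Complete it to a transcendence basis of $\mathbb C$, and let $k$ be the algebraic closure of the field generated by the other elements of the basis. Then $\mathbb C$ is an algebraic closure of $k(s)$, and $\delta=d/ds$ has $k$ as its field of constants.

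Take a non-trivial absolute value on $\mathbb C$ that is trivial on $k$, and let $\mathbb K$ be the completion. By Proposition 3.1, either the trace condition holds, or $u(t_1)=u(t_2)$ and $|x(t_1)|\le1$ imply $|x(t_2)|\le1$. In the second case $\mathcal K$ is a union of fibres of $u$. Proposition 4.5 therefore gives $|b|\le1$.

An element of $\mathbb C$ that is bounded by $1$ for all these absolute values lies in $k$. So $b\in k^*$, and $|b|=1$ for all of them. By Proposition 4.5 again, the differences of the roots of $g$ lie in $k$. As the roots add up to zero, they lie in $k$ themselves. This contradicts $s\notin k$. ∎

Combining this with Proposition 2.1, we get the following.

**Corollary 5.2.** *Let $g$ be as in the theorem.*

*i) The non-obvious affine lines on $S_g$ are the curves $(x(t),y(t),t^2+c)$, where $c$ runs through the values for which (3) has a non-trivial solution, and $(x,y)$ runs through the non-trivial solutions of Pell's equation for $g(t^2+c)$.*

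*ii) If $g$ has more than $(d-1)/2$ moduli, then $S_g$ contains only the obvious affine lines. In particular this holds for very general $g$ when $d\ge5$.*

**Remark.** Example 2.3 shows that the conclusion of the theorem fails for $g=u^3-1$. We know of no such example with $d\ge5$.

## 6. Integer coefficients

In this section $u$ is monic and $\lambda$ is the leading coefficient of $2x$. We shall bound $|\lambda|^{m/N}$ at every place in terms of $g$ alone. At an odd prime, Lemmas 4.1 i) and 1.1 show that a disc of radius $r$ with two odd classes gives
$$|\lambda|^{m/N}\le1/r. \tag{8}$$
We need a substitute that also covers the prime $2$.

**Lemma 6.1.** *Let $g_0\in\mathbb C_p[u]$ be monic and square free of degree $d$. There is an $r>0$ such that (8) holds for all $g$ in a neighbourhood of $g_0$ and all lines on $S_g$.*

*Proof.* Let $X$ be the smooth projective curve $w^2=g_0(u)$, which has positive genus. Its genus is the first Betti number of its Berkovich space plus the sum of the genera of the residue curves at the points of type $2$ (cf. [Be90, §4.3]).

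We claim that there is a point $\xi$ of type $2$, lying over a disc $D$, such that either the residue curve of $\xi$ has positive genus or the coordinate of $D$ has two poles on it. If no point has positive genus, there is an embedded circle. Choose $\xi$ on it with image minimal for inclusion. Both directions of the circle at $\xi$ then map to the direction of infinity. This forces $\xi$ to be of type $2$ and gives the two poles.

Assume that $\|g/g_0-1\|_D<|4|$, and let $\Delta$ be a component of $u^{-1}(D)$. Suppose that $\|2x\|_\Delta>1$. Then $g(u)=(x/y)^2(1-x^{-2})$ is a square in the completion of $\mathbb C_p(t)$ for $\|\cdot\|_\Delta$, and hence so is $g_0(u)$. The polynomial map $\bar u$ therefore factors through the residue curve of $\xi$, which is impossible in both cases. So $u^{-1}(D)\subset\mathcal K$, and Lemma 1.1 applies. ∎

At the infinite place we use an isoperimetric argument of Cheeger type.

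**Lemma 6.2.** *As $g$ runs through a compact set of monic square free complex polynomials of degree $d$, the numbers $|\lambda|^{m/N}$, for all lines on $S_g$, are bounded.*

*Proof.* We may work in a small neighbourhood of one polynomial. The letter $C$ will denote constants that depend only on that neighbourhood.

Choose three closed Jordan domains, each containing exactly one root of $g$, which meet pairwise only in a common boundary point $v_0$. We take their boundaries $\Gamma_1,\Gamma_2,\Gamma_3$ to be piecewise smooth and to avoid the roots. These properties persist under small translations and small changes of $g$. Let all of this take place in $|v|<L$, with $L\ge1$.

Consider the vector
$$h(v)=\frac mN\Bigl(\log\bigl|x(\tau)+y(\tau)\sqrt{g(v)}\bigr|\Bigr)_{u(\tau)=v},\qquad\|h\|^2=\frac1m\sum_\tau h_\tau^2 .$$
Outside a finite set it is locally harmonic, and it is well defined up to sign and permutation. So $\Psi=\|h\|$ is a continuous subharmonic function on $\mathbb C$, and
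$$\Psi(v)=\log|v|+\tfrac mN\log|\lambda|+o(1)\qquad(v\to\infty).$$
Let $M$ be its maximum on $|v|\le L$. The maximum principle gives $\Psi\le M+\log^+(|v|/L)$, so it is enough to bound $M$.

This upper bound and the sub-mean value inequality at a point where $M$ is attained give $\int_{|v|\le2L}|\Psi-M|\le C$. Take a smooth $\varphi\ge0$ that equals $1$ on $|v|\le L$ and is supported in $|v|\le2L$. As $\nabla^2\Psi^2\ge2\|\nabla h\|^2$, we get
$$2\int_{|v|\le L}\|\nabla h\|^2\le\int(\Psi^2-M^2)\,\nabla^2\varphi\le C(M+1).$$
By averaging over small translations of the three domains, we may assume that the $\Gamma_i$ avoid the critical values of $u$ and that
$$\Psi(v_0)\ge M-C,\qquad\int_{\Gamma_i}\|\nabla h\|\,|dv|\le C\sqrt{M+1}.$$
Write now $h$ for $h(v_0)$, and let $\sigma_i$ be the monodromy of $u$ along $\Gamma_i$. Since $\sqrt g$ changes sign along $\Gamma_i$, we have
$$\|h+h\circ\sigma_i\|\le C\sqrt{M+1}. \tag{9}$$

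Join each point of $u^{-1}(v_0)$ to the three cycles, one of each $\sigma_i$, that contain it. The resulting graph is a forest. Indeed, it is homotopy equivalent to the inverse image of the union of the three domains, and that inverse image has connected complement.

Consequently a non-empty set $S\subset u^{-1}(v_0)$ meets more than $2|S|$ cycles. At most $3|S|/2$ of them have length at least $2$ and are contained in $S$. So there are at least $|S|/2$ pairs $(i,\tau)$ with $\tau\in S$ and either $\sigma_i\tau=\tau$ or $\sigma_i\tau\notin S$. Taking $S=\{\tau:h_\tau^2>s\}$ and integrating over $s>0$ gives
$$\tfrac12\sum_\tau h_\tau^2\le\sum_{i,\tau}|h_\tau+h_{\sigma_i\tau}|\,\bigl(|h_\tau|+|h_{\sigma_i\tau}|\bigr).$$
By the Cauchy–Schwarz inequality, $\|h\|\le4\sum_i\|h+h\circ\sigma_i\|$. With (9) this yields $M-C\le C\sqrt{M+1}$, which bounds $M$. ∎

We shall use the sieve of [Ek91] in the form given in [Po03, Lemma 5.1]. Given two coprime polynomials in $\mathbb Z[a_1,\dots,a_d]$, consider the integer points at which both are divisible by some prime larger than $p_0$. Their upper density, taken over boxes all of whose sides tend to infinity, tends to zero as $p_0\to\infty$.

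**Theorem 6.3.** *Let $d\ge5$ be odd. Among the polynomials*
$$g=u^d+a_1u^{d-1}+\dots+a_d\in\mathbb Z[u],\qquad|a_i|\le H^i,$$
*the proportion for which $S_g$ contains a non-obvious affine line over $\mathbb C$ tends to zero as $H\to\infty$.*

*Proof.* Fix $\epsilon>0$. The monic polynomials that are a linear factor times a square form a subvariety of codimension $(d-1)/2\ge2$, so two coprime integer polynomials vanish on it. By the sieve there is a $p_0\ge2$ with the following property: except for a proportion $\epsilon$ of the $g$, the reduction of $g$ modulo every $p>p_0$ has at least two roots of odd multiplicity. For these primes, (8) holds with $r=1$.

Discarding a further proportion $\epsilon$, we may assume that $g$ lies in a fixed compact set of square free polynomials over $\mathbb Z_p$ for each $p\le p_0$. We may likewise assume that $H^{-d}g(Hu)$ lies in a fixed compact set of square free real polynomials. By Lemma 6.1, (8) holds at each $p\le p_0$ with some $r_p>0$ independent of $g$ and $H$. By Lemma 6.2, after scaling $u$ by $H$ and $t$ by $H^{1/m}$, we have $|\lambda|^{m/N}\le C/H$ for every complex line on $S_g$.

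If one of the remaining surfaces has a line over $\mathbb C$, then by the Nullstellensatz it has one over $\overline{\mathbb Q}$, with $u$ monic. All conjugates of this line are lines on the same surface, so our bounds hold for all conjugates of $\lambda$. The product formula gives
$$1\le\frac CH\prod_{p\le p_0}r_p^{-1},$$
which is false for large $H$. ∎

**Remark.** For $d=3$ the subvariety used in the proof is the discriminant hypersurface, and the sieve does not apply. This is as it should be, in view of Remark 2.2.
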